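\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Monotonicity of the volume of Minkowski averages of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A[k]$ be the Minkowski sum of $k$ copies of a compact set $A\subset\R^d$. Bobkov, Madiman and Wang conjectured that the volume of $\frac1kA[k]$ never decreases as $k$ grows. This is true for $d=1$ and false for $d\ge12$. Fradelizi, L\'angi and Zvavitch proved it for star-shaped sets when $k\ge(d-1)(d-2)$. We prove the conjecture for every compact set in the plane. In any dimension, we prove that the volume is non-decreasing for every compact set once $k\ge Cd^4$, where $C$ is an absolute constant. In both results we determine the cases of equality. We also show that monotonicity can fail whenever $2\le k\le d/12$, even for star-shaped sets.
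\end{abstract}

\maketitle

\section{Introduction}

For $X,Y\subset\R^d$ let $X+Y=\{x+y:x\in X,\ y\in Y\}$, and let $A[k]$ be the sum of $k$ copies of $A$. We write $|X|$ for the measure of a set and $\#X$ for its cardinality. If $A$ is compact, the averages $\frac1kA[k]$ tend to $\conv A$ in the Hausdorff metric, by results of Shapley, Folkman and Starr \cite{St} and of Emerson and Greenleaf \cite{EG}. The averages need not be nested, but the following was proposed in \cite{BMW}.

\begin{conj}[Bobkov--Madiman--Wang]\label{conj}
Every compact set $A\subset\R^d$ and every $k\ge1$ satisfy
\begin{equation}\label{eq:BMW}
\left|\frac1kA[k]\right|\le\left|\frac1{k+1}A[k+1]\right|.
\end{equation}
\end{conj}

The case $k=1$ follows from $A\subset\frac12A[2]$. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ1,FMMZ2} proved the conjecture for $d=1$ and disproved it for $d\ge12$. Fradelizi, L\'angi and Zvavitch \cite{FLZ} proved \eqref{eq:BMW} for star-shaped sets when $k\ge\max\{2,(d-1)(d-2)\}$, and for certain connected planar sets. Recently Fradelizi, Manui, Meyer, Szusterman and Zvavitch \cite{FMMSZ} obtained eventual monotonicity for the $L_p$-averages of compact sets with $1<p<\infty$. They list Conjecture~\ref{conj} as open for $2\le d\le11$. To our knowledge, even eventual monotonicity for all compact sets was not known in any dimension $d\ge2$.

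Our goal is to remove the hypothesis of star-shapedness. The main result settles the planar case.

\begin{thm}\label{thm:plane}
Inequality \eqref{eq:BMW} holds for every compact set $A\subset\R^2$ and every $k\ge2$. Equality holds if and only if $|A[k+1]|=0$ or $\frac1kA[k]=\conv A$.
\end{thm}

\begin{thm}\label{thm:high}
There is an absolute constant $C$ such that \eqref{eq:BMW} holds for every $d\ge2$, every compact set $A\subset\R^d$ and every $k\ge Cd^4$. The cases of equality are as in Theorem~\ref{thm:plane}.
\end{thm}

As in \cite{FLZ}, and in the work of Matolcsi and Ruzsa \cite{MR} on finite sets, we triangulate $\conv A$ and count points along the lattice of each simplex. The vertices alone give the required growth on average, but some cosets of the lattice grow too slowly. The new point is that $A[k]$ cannot favour those cosets without a gain elsewhere. In the plane we show this by a localized form of Pl\"unnecke's inequality \cite{Pl,Pe}, combined with Kneser's inequality on the torus. In higher dimensions we show that a small gain makes $A[k]$ almost invariant under short translations.

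Section~\ref{sec:cosets} sets up the counting. Theorems~\ref{thm:plane} and~\ref{thm:high} are proved in Sections~\ref{sec:plane} and~\ref{sec:high}. In Section~\ref{sec:remarks} we show that the threshold in Theorem~\ref{thm:high} must grow at least linearly in $d$, and we state what remains open.

\section{Grid sets, fans and cosets}\label{sec:cosets}

Fix $k\ge d\ge2$. For a nonempty compact set $A\subset\R^d$ put
\[
P=\conv A,\quad M=A[k],\quad M'=A[k+1],\quad K=(1+1/k)^d,\quad \Sigma=|M'|-K|M|.
\]
Thus \eqref{eq:BMW} says that $\Sigma\ge0$. We call $A$ a \emph{grid set} if it is a finite union of closed cubes of a lattice $\varepsilon\Z^d$. The points of $A\cap\varepsilon\Z^d$ are its \emph{grid points}.

Let $A$ be a grid set, and triangulate $\partial P$ using only vertices of $P$. For $o\in A$, the $d$-dimensional simplices spanned by $o$ and a face of this triangulation tile $P$. They form the \emph{fan} at $o$. Summing over its simplices, define
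\[
\mu_o=\sum_\Delta\min\{|M\cap k\Delta|,\ |k\Delta\setminus M|\}.
\]

\begin{lem}\label{lem:reduce}
Suppose that there is $c_0=c_0(d,k)>0$ such that $\Sigma\ge c_0\mu_o$ for every grid set and each of its grid points $o$. Then \eqref{eq:BMW} holds for every compact $A\subset\R^d$, with equality if and only if $|M'|=0$ or $M=kP$.
\end{lem}

\begin{proof}
Let $A_n$ be the union of the cubes of $2^{-n}\Z^d$ that meet $A$. Then $A_n[l]$ decreases to $A[l]$ for each $l$, so $\Sigma(A)=\lim\Sigma(A_n)\ge0$. Each of the two stated conditions clearly gives $\Sigma\le0$, and hence equality.

Suppose that $\Sigma=0$ and $|M'|>0$. Then $|M|>0$ and $P$ has interior points. Given $o\in A$, choose grid points $o_n\to o$ of $A_n$. For $0<t<1$, the map $h_n(x)=ko_n+t(x-ko_n)$ sends $k\Delta$ into itself for each $\Delta$ in the fan at $o_n$. Therefore
\[
\int_{kP}\bigl|1_{A_n[k]}-1_{A_n[k]}\circ h_n\bigr|\le(1+t^{-d})\mu_{o_n}(A_n)\to0 .
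\]
So $1_M(ko+t(x-ko))=1_M(x)$ for almost every $x\in kP$. It follows that the distribution $\langle x-ko,\nabla1_M\rangle$ vanishes in the interior of $kP$. Using $d+1$ affinely independent points $o$, we get $\nabla1_M=0$ there. Since $M$ is closed and $|M|>0$, we conclude that $M=kP$.
\end{proof}

From now on $A$ is a grid set, and null sets are ignored. Let $\Delta$ be a simplex of a fan, with vertex set $V_\Delta=\{v_0=o,v_1,\dots,v_d\}\subset A$. A point of $n\Delta$ has the form $x=\sum x_iv_i$ with $x_i\ge0$ and $\sum x_i=n$. Its \emph{coset} is the class of $(x_0,\dots,x_d)$ in the torus
\[
T=\Bigl\{y\in(\R/\Z)^{d+1}:\sum y_i=0\Bigr\}.
\]
Adding points adds their cosets. The \emph{type} $j\in\{1,\dots,d\}$ of a generic coset is the sum of the fractional parts of the $x_i$.

Let $\N^{d+1}_r$ be the set of vectors of $d+1$ non-negative integers with sum $r$. Taking integer parts identifies the points of $n\Delta$ in a coset $y$ of type $j$ with $\N^{d+1}_{n-j}$. Let $X_y$ denote the subset corresponding to $X\subset nP$. Adding $V_\Delta$ to $X\cap n\Delta$ replaces $I=X_y$ by
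\[
I^+=I+\{e_0,\dots,e_d\}.
\]
In particular, $M_y^+\subset M'_y$. We normalize the Haar measure of $T$ by $|X\cap n\Delta|=\int_T\#X_y\,dy$. An integral with no domain is taken over $T$ and then summed over the simplices of the fan.

We use the inequality of Macbeath and Kneser \cite{Mac,Kn}: if $S,S'\subset T$ are nonempty, and $S$, $S'$ and $S+S'$ are measurable, then
\begin{equation}\label{eq:kneser}
|S+S'|\ge\min\{|T|,\ |S|+|S'|\}.
\end{equation}
We apply it only to finite unions of polygons, segments and points.

\section{Conjecture~\ref{conj} in the plane: the proof of Theorem~\ref{thm:plane}}\label{sec:plane}

Here $d=2$. We fix a grid point $o$, move it to the origin, and use the fan at $o$. The cosets of each type fill half of $T$. A coset of type $1$ has $\binom{k+1}2$ points in $k\Delta$, and a coset of type $2$ has $\binom k2$. For $Y\subset kP$, a coset is \emph{empty}, \emph{full} or \emph{partial} according as none, all, or only some of these points lie in $Y$. Let $\pi(Y)$ be the total measure of the partial cosets, and put
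\[
L_lY=\bigcup_\Delta\bigl((Y\cap k\Delta)+V_\Delta[l]\bigr),\qquad
\kappa=K-1=\frac{2k+1}{k^2},\qquad c=\frac{k+1}{2k}.
\]
We begin with two counting lemmas.

\begin{lem}\label{lem:growth}
Let $k\ge3$, let $I\subset\N^3_{k-j}$ be nonempty and omit exactly $h$ points of $\N^3_{k-j}$, and put $\sigma=\#I^+-K\#I$. If $j=1$, then $\sigma\ge\min\{c,\kappa h-c\}$. If $j=2$, then $\sigma\ge c$, and the inequality is strict when $h>0$.
\end{lem}

\begin{proof}
Let $g=\#I^+-\#I$, so that $\sigma=g-\kappa\#I$. Let $n_i$ and $n_i'$ count the points of $I$ and $I^+$ with last coordinate $i$. Then $n'_i\ge n_{i-1}$, and $n_i'\ge n_i+1$ whenever $n_i>0$. If $n_i$ is the $s$-th nonzero term, it follows that
\[
g\ge s+\sum_{l>i}(n_{l-1}-n_l)=s+n_i .
\]
Hence $g\ge2$ and $\#I\le\binom g2$.

The concave function $g-\kappa\binom g2$ exceeds $c$ at $g=2$ and equals $c$ at $g=k$. So if $g\le k$, then $\sigma\ge c$, with equality only if $\#I=\binom k2$. If $g\ge k+1$, then $\sigma\ge k+1-\kappa\#I$. This equals $\kappa h-c$ for $j=1$, and is at least $c+1$ for $j=2$.
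\end{proof}

\begin{lem}\label{lem:sum}
If $I,J\subset\N^3_{k-1}$ each omit at most $h$ points, then $\#(I+J)\ge\binom{2k}2-8h$.
\end{lem}

\begin{proof}
Divide each triangular array into rows by the last coordinate, and index the rows by their lengths. Suppose that $I$ and $J$ omit $a_i$ and $b_i$ points of row $i$. Row $l$ of $\N^3_{2k-2}$ contains the sum of rows $i=\lceil\frac{l+1}2\rceil$ and $i'=\lfloor\frac{l+1}2\rfloor$.

If $I$ meets row $i$ and $J$ meets row $i'$, then $I+J$ omits at most $a_i+b_{i'}$ points of row $l$. Otherwise it omits at most $l\le2(a_i+b_{i'})$ points. Sum over $l$, noting that each row of $I$ or $J$ is used at most twice.
\end{proof}

The next lemma is the key step. Suppose that $M'$ is not much larger than the set obtained from $M$ by adding to each point the vertices of its own triangle. The lemma says that, after a small part of $M$ is discarded, this remains true for $k$ further summands.

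\begin{lem}\label{lem:local}
Let $k\ge2$, $R=\frac k{k-1}K$ and $\Lambda=kR^{k-1}$. There is a finite union of polygons $Y\subset M$ such that $\beta=|M'|-|L_1Y|-K|M\setminus Y|$ satisfies
\[
\beta\ge(R-K)|M\setminus Y|\qquad\text{and}\qquad|(Y+Y)\setminus L_kY|\le\Lambda\beta .
\]
\end{lem}

\begin{proof}
Scale the grid to $\Z^2$ and put $A_1=A\cap\Z^2$. If $X$ is a union of grid squares, then so is $X+A$, and $X+A=X+A_1$. Among all such $X\subset M$, choose one that minimizes $|X+A|-R|X|$ and, subject to this, has the fewest squares. Comparison with $M$ gives
\begin{equation}\label{eq:MX}
|M'|-|X+A|\ge R|M\setminus X|.
\end{equation}
Let $\xi$ be generic and put $W=X\cap(\xi+\Z^2)$. Removing squares from $X$ strictly increases the minimized quantity. Hence every nonempty $Z\subset W$ satisfies
\begin{equation}\label{eq:hall}
\#\{q\in W+A_1:\ (q-A_1)\cap W\subset Z\}<R\,\#Z .
\end{equation}

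Call $a\in A_1$ \emph{local} for $x\in W\cap k\Delta$ if $a\in V_\Delta$. Let $\|\cdot\|$ be the gauge of $P$ on the cone generated by $P$. Its maximal domains of linearity are the cones over the triangles of the fan. Put $\theta(a)=\|a\|$ if $a$ is $o$ or a vertex of $P$, and $\theta(a)=\|a\|+1$ otherwise. Then
\begin{equation}\label{eq:excess}
\|x\|+\theta(a)\ge\|x+a\|,\quad\text{with equality if and only if $a$ is local for $x$.}
\end{equation}

For $t>0$ and $p:W\to[0,\infty)$, define
\[
u_0(x)=e^{-t\|x\|-p(x)}\ \ (x\in W),\qquad\nu(a)=e^{-t\theta(a)}\ \ (a\in A_1),\qquad u_{l+1}=u_l*\nu .
\]
The support of $u_l$ is $W+A_1[l]$. As in matrix scaling, we choose $p$ to minimize
\[
\sum_{q\in W+A_1}\log u_1(q)+R\sum_{x\in W}p(x).
\]
A minimizer exists. Indeed, $\log u_1(q)$ differs by a bounded amount from $-\min\{p(x):x\in(q-A_1)\cap W\}$, so \eqref{eq:hall}, applied to the level sets of $p$, shows that the expression tends to infinity with $\max p$. Put $f(x,a)=u_0(x)\nu(a)/u_1(x+a)$. Differentiating in $p(x)$ gives
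\begin{equation}\label{eq:load}
\sum_af(x,a)\le R,\quad\text{with equality if }p(x)>0.
\end{equation}

We claim that, for all $l\ge0$,
\begin{equation}\label{eq:harm}
\sum_a\frac{\nu(a)}{u_{l+1}(q+a)}\le\frac R{u_l(q)}\qquad(q\in W+A_1[l]).
\end{equation}
For $l=0$ this is \eqref{eq:load}. Assume it for $l$, and let $q\in W+A_1[l+1]$. Let $b$ range over the points of $A_1$ with $u_l(q-b)>0$. Since $u_{l+2}(q+a)\ge\sum_b\nu(b)u_{l+1}(q-b+a)$, the Cauchy--Schwarz inequality gives
\[
\frac{u_{l+1}(q)^2}{u_{l+2}(q+a)}\le\sum_b\frac{\nu(b)u_l(q-b)^2}{u_{l+1}(q-b+a)}.
\]
Multiply by $\nu(a)$ and sum over $a$. By the induction hypothesis, the right side becomes at most $R\sum_b\nu(b)u_l(q-b)=Ru_{l+1}(q)$. This proves \eqref{eq:harm}.

Now let $t\to\infty$ along a sequence on which every $p(x)$ converges in $[0,\infty]$. Let $Y_\xi\subset W$ be the set where the limit is finite, and put $S=W\setminus Y_\xi$. For each $q\in W+A_1$, the numbers $f(x,a)$ with $x+a=q$ sum to $1$. By \eqref{eq:excess}, the share of the pairs with $x\in Y_\xi$ and $a$ local tends to $1$ if $q\in L_1Y_\xi$, and it is $0$ otherwise. By \eqref{eq:load}, the pairs with $x\in S$ eventually have total weight $R\,\#S$. So the total weight of the pairs with $x\in Y_\xi$ and $a$ not local tends to
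\[
B_\xi=\#(W+A_1)-\#L_1Y_\xi-R\,\#S,
\]
and in particular $B_\xi\ge0$.

Give the tuple $(x,a_1,\dots,a_k)\in W\times A_1^k$ the weight
\[
\frac{u_0(x)\nu(a_1)\cdots\nu(a_k)}{u_k(x+a_1+\dots+a_k)} .
\]
This is symmetric in the $a_i$, and the tuples with any given sum have total weight $1$. By \eqref{eq:harm}, summing over $a_k,\dots,a_2$ gives at most $R^{k-1}f(x,a_1)$. If the sum of a tuple is not in $L_kY_\xi$, then either $x\in S$, or $x\in Y_\xi$ and some $a_i$ is not local for $x$. Letting $t\to\infty$ and using $R/k=R-K$, we obtain
\begin{equation}\label{eq:finite}
\#\bigl((W+A_1[k])\setminus L_kY_\xi\bigr)\le R^k\#S+kR^{k-1}B_\xi=\Lambda\bigl(B_\xi+(R-K)\#S\bigr).
\end{equation}

Whether a subset of $W$ satisfies $B_\xi\ge0$ and \eqref{eq:finite} depends only on which triangles contain the points of $W$. So we may choose the sets $Y_\xi$ in such a way that their union $Y$ is a finite union of polygons. Put $B=\int_{[0,1]^2}B_\xi\,d\xi\ge0$. By \eqref{eq:MX}, we have $\beta\ge B+(R-K)|M\setminus Y|$. Since $Y+Y\subset X+M=X+A_1[k]$, integrating \eqref{eq:finite} finishes the proof.
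\end{proof}

For $k=2$ the constant $\Lambda=9$ is slightly too large for our purpose, and we need one more lemma. Call a coset \emph{irregular} if it is partial for $M$, or if $M_y$ is empty while $M'_y$ is not.

\begin{lem}\label{lem:two}
If $k=2$, then the irregular cosets have total measure at most $8\Sigma$.
\end{lem}

\begin{proof}
Let $E=(M'\cap2P)\setminus M$ and $\varepsilon>0$. Refine the grid so that the union $Z_0$ of the squares contained in $M\cap P$ has area at least $|M\cap P|-\varepsilon$. Note that $(Z_0+A)\setminus M\subset E$. Choose a union of squares $Z\subset Z_0$ that minimizes $|(Z+A)\setminus M|-\sqrt3|Z|$.

We follow the method of Petridis \cite{Pe}. List the grid points of $A$ as $a_1,a_2,\dots$, and let
\[
W_i=\Bigl\{x\in Z:\ x+a_i\in M\cup\bigcup_{l<i}(Z+a_l)\Bigr\}.
\]
Then $\sum_i|Z\setminus W_i|=|(Z+A)\setminus M|$. The part of $Z+A+a_i$ outside $M'\cup\bigcup_{l<i}(Z+A+a_l)$ lies in a translate of $(Z+A)\setminus(M\cup(W_i+A))$. By the choice of $Z$, this set has area at most $\sqrt3|Z\setminus W_i|$. Summing over $i$, we get $|(Z+M)\setminus M'|\le\sqrt3|(Z+A)\setminus M|$. Comparing $Z$ with $Z_0$ now gives
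\begin{equation}\label{eq:petridis}
|(Z+M)\setminus M'|+3|Z_0\setminus Z|\le\sqrt3|E|.
\end{equation}

Fix $\Delta$. For a coset, let $n$, $n'$, $e$ and $z$ be the numbers of its points in $M\cap2\Delta$, $M'\cap3\Delta$, $E\cap2\Delta$ and $M\cap\Delta$, respectively. Identify $Z\cap\Delta$ with a set $Z_\Delta$ of cosets of type $1$. For $i=1,2,3$, let $U_i$ be the set of cosets of type $1$ with $n\ge i$.

Since $V_\Delta\subset M\subset M'$, almost every coset in $(Z_\Delta\cup\{0\})+(U_i\cup\{0\})$ contains at least $i$ points of $((Z+M)\cup M')\cap3\Delta$. By \eqref{eq:kneser}, these cosets have measure at least $|Z_\Delta|+|U_i|$. Summing over $i$ and $\Delta$ gives
\[
3|Z|+\int n\,1_{j=1}\le\int\min\{n',3\}+|(Z+M)\setminus M'| .
\]
Combine this with \eqref{eq:petridis} and let $\varepsilon\to0$. Since $4\Sigma=\int(4n'-9n)$, we obtain $4\Sigma\ge\int\psi$, where
\[
\psi=4n'-9n-\sqrt3\,e+3z+n\,1_{j=1}-\min\{n',3\}.
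\]

On full cosets of either type, $\psi=0$. If $n=0$, then $e\le n'$, so $\psi\ge(3-\sqrt3)n'$. The remaining cosets have type $1$ and $n\in\{1,2\}$, so that $n'\ge\#M_y^+=2n+1$. If $z=1$, then $\psi\ge4-2\sqrt3$, because $e\le2$. If $z=0$, then adding vertices to the points of $M$ in the coset produces no point of $E$. In that case $n'\ge2n+1+e$ and $\psi\ge1$. Thus $\psi\ge0$ everywhere, and $\psi\ge\frac12$ on irregular cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take $Y$ and $\beta$ from Lemma~\ref{lem:local}. Let $s(y)$ be the number of points of $(Y+Y)\setminus L_kY$ that lie in $2k\Delta$ and in the coset $y$. Thus $\int s\le\Lambda\beta$. Below, the words empty, full and partial refer to $Y$, and $C_k$ denotes constants depending only on $k$.

Let $S\subset T$ be the set of full cosets of a triangle. By \eqref{eq:kneser}, we have $|(S+S)\setminus S|\ge\min\{|S|,|T|-|S|\}$. Each coset in $(S+S)\setminus S$ is partial or has $s\ge1$. Hence
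\[
\mu_o\le|M\setminus Y|+k^2\Bigl(2\pi(Y)+\int s\Bigr)\le C_k(\beta+\pi(Y)).
\]
By Lemma~\ref{lem:reduce}, it remains to prove that
\begin{equation}\label{eq:goal}
\beta+\pi(Y)\le C_k\Sigma .
\end{equation}

\emph{Case 1}: $k=2$. Here $R=\frac92$, and Lemma~\ref{lem:local} gives
\[
\tfrac92|M\setminus Y|\le|M'|-|L_1Y|\le|M'\setminus L_1M|+3|M\setminus Y| .
\]
So $|M\setminus Y|$ and $\beta$ are bounded by constant multiples of $|M'\setminus L_1M|$. The set $M'\setminus L_1M$ lies in irregular cosets, and $\pi(Y)\le\pi(M)+|M\setminus Y|$. Thus \eqref{eq:goal} follows from Lemma~\ref{lem:two}.

\emph{Case 2}: $k\ge3$. Put $\Lambda^*=\binom{2k}2/c=\frac{2k^2(2k-1)}{k+1}$. We first check that
\begin{equation}\label{eq:numbers}
\Lambda<\Lambda^*\qquad\text{and}\qquad\kappa\Lambda^*>16 .
\end{equation}
The second inequality holds because $\kappa\Lambda^*=2(4k^2-1)/(k+1)\ge17.5$. For the first, note that $\Lambda/k=(1+\frac1k)^{k-1}(1+\frac2{k-1})^{k-1}<e^3$, while $\Lambda^*/k>22$ for $k\ge7$. For $k=3,4,5,6$, the values of $\Lambda/k$ are below $7.2$, $9.1$, $10.5$, $11.7$, and those of $\Lambda^*/k$ are at least $7.5$, $11.2$, $15$, $18.8$.

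Choose $\gamma$ with $8/\Lambda^*<\gamma<\kappa/2$. If $y$ is a nonempty coset of type $1$ and $Y_y$ omits $h$ points, put
\[
w(y)=\max\{c-\gamma h,\ 1/\Lambda^*\}.
\]
Put $w=0$ on all other cosets, and define
\[
w^*(y)=\max_{y'+y''=y}\min\{w(y'),w(y'')\}\le c .
\]
For $t\ge0$ we have $\{w^*>t\}=\{w>t\}+\{w>t\}$, and $\{w>t\}$ fills at most half of $T$. So \eqref{eq:kneser} gives $\int w^*\ge2\int w$.

Let $\sigma(y)=\#Y_y^+-K\#Y_y$. We claim that
\begin{equation}\label{eq:pointwise}
\sigma+s/\Lambda^*\ge w^*-2w,
\end{equation}
with strict inequality on partial cosets. There are three kinds of cosets.
\begin{itemize}
\item If $y$ is nonempty of type $2$, then Lemma~\ref{lem:growth} gives $\sigma\ge c\ge w^*$. The first inequality is strict if $y$ is partial.
\item If $y$ is nonempty of type $1$, then
\[
w^*-2w\le\min\{c-2/\Lambda^*,\ 2\gamma h-c\}\le\min\{c,\ \kappa h-c\}\le\sigma .
\]
The middle inequality is strict if $h>0$.
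\item If $y$ is empty, then $\sigma=w=0$, and $L_kY$ has no point in $y$. We may assume that $w^*(y)>0$, attained at $y=y'+y''$. Then $s(y)\ge\#(Y_{y'}+Y_{y''})\ge1$. Let $h$ be the larger of the numbers of points omitted by $Y_{y'}$ and $Y_{y''}$. Lemma~\ref{lem:sum} gives $s/\Lambda^*\ge c-8h/\Lambda^*\ge c-\gamma h$. Hence $s/\Lambda^*\ge w^*$.
\end{itemize}
Both sides of \eqref{eq:pointwise} range over finite sets depending only on $k$. So on partial cosets they differ by at least some $\delta_k>0$. Finally, $\Sigma=\beta+\int\sigma$, and integrating \eqref{eq:pointwise} gives
\[
\Sigma\ge\beta-\frac1{\Lambda^*}\int s+\delta_k\pi(Y)\ge\Bigl(1-\frac\Lambda{\Lambda^*}\Bigr)\beta+\delta_k\pi(Y).
\]
By \eqref{eq:numbers}, this proves \eqref{eq:goal}.
\end{proof}

\section{Conjecture~\ref{conj} for large $k$: the proof of Theorem~\ref{thm:high}}\label{sec:high}

In this section $k\ge Cd^4$ with $C$ large, and all implied constants are absolute. We place the centroid of $P$ at the origin, so that $-P\subset dP$. Put
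\[
Q=P-P\subset(d+1)P,\qquad m=1_M,\qquad K_j=\frac{k-j+d+1}{k-j+1}.
\]
For the fan at any $o\in A$, define
\[
G_o=\int\bigl(\#M'_y-K_j\#M_y\bigr),\qquad G=\sup_{o\in A}G_o .
\]
Let $M_o\subset kP$ consist, in each $k\Delta$, of all points of those cosets in which at least half of the points belong to $M$. Let
\[
E_o=\{x\in kP\setminus M:\ x+o\in M'\}.
\]

We use two known results. The first is the form of Macaulay's theorem due to Bj\"orner, Frankl and Stanley \cite{BFS}. If $J\subset\N^{d+1}_{r+1}$ has $\binom{r+1+t}{r+1}$ elements for a real $t\ge0$, then at least $\binom{r+t}r$ elements of $\N^{d+1}_r$ have the form $\alpha-e_i$ with $\alpha\in J$. The second is the Steinitz lemma with the bound of Grinberg and Sevast'yanov \cite{GS}. Vectors with sum zero in the unit ball of a norm on $\R^d$ can be ordered so that all partial sums have norm at most $d$.

\begin{lem}\label{lem:gain}
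For every $o\in A$ and $0<s<k$, we have $G_o\ge0$ and
\begin{gather}
|\Sigma-G_o|\le d^2k^{-2}\mu_o,\label{eq:drift}\\
|E_o\cap(k-s)P|\le(d+1)kG/s,\label{eq:E}\\
|M\triangle M_o|\le2k(1+\log k)G.\label{eq:poincare}
\end{gather}
\end{lem}

\begin{proof}
We have $\Sigma-G_o=\int_M(K_{j(x)}-K)\,dx$, where $j(x)$ is the type of the coset of $x$. The integral of $K_{j(x)}-K$ over a whole simplex $k\Delta$ is $|(k+1)\Delta|-K|k\Delta|=0$. In particular, $|K_j-K|\le K_d-K_1\le d^2/k^2$. In each simplex we may therefore integrate over the smaller of $M\cap k\Delta$ and its complement. This proves \eqref{eq:drift}.

Fix a coset and put $r=k-j$, $I=M_y$ and $I'=M'_y$. Double counting with the weights used in \cite{FLZ} gives
\[
(r+1)(\#I'-K_j\#I)=\sum_{\alpha\in\N^{d+1}_r}\ \sum_{i=0}^d(\alpha_i+1)\bigl(1_{I'}(\alpha+e_i)-1_I(\alpha)\bigr).
\]
All terms are non-negative, so $G_o\ge0$. Keeping only $i=0$, we get $\int_{E_o}x_0\,dx\le kG$, where $x_0$ is the coordinate of $x$ at $o$. If $x\in(k-s)P$ and $t=s/(d+1)$, then $x-to\in(k-t)P$, and so $x_0\ge t$. This proves \eqref{eq:E}.

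Next, let $N=\binom{r+d}r$, $h=N-\#I$ and $J=\N^{d+1}_{r+1}\setminus I^+$. Put $g=\#I^+-K_j\#I=K_jh-\#J$. If $J$ is empty, then $g\ge h$. Otherwise write $\#J=\binom{r+1+t}{r+1}$ with $0\le t\le d$. By \cite{BFS}, we have $h\ge h_0:=\binom{r+t}r$. Moreover,
\[
1-\frac{h_0}N\le\sum_{i=1}^r\log\frac{i+d}{i+t}\le(d-t)(1+\log k).
\]
Since the function $x(1-x/N)$ is $1$-Lipschitz on $[0,N]$, we obtain
\[
g\ge(h-h_0)+\frac{d-t}{r+1}h_0\ge\frac{h(1-h/N)}{k(1+\log k)}\ge\frac{\min\{h,N-h\}}{2k(1+\log k)}.
\]
Integrating over the cosets proves \eqref{eq:poincare}.
\end{proof}

Put $s=k/(10d)$, $\tau=s/(2d)$ and $\Omega=(k-3s)P$. The next lemma is where we use that $M$ is a sum of $k$ copies of $A$.

\begin{lem}\label{lem:invariant}
There is a set $B\subset\Omega$ with $|B|=O(d^2kG)$ such that $m(y)=m(y')$ whenever $y,y'\in\Omega\setminus B$ and $y-y'\in\tau Q$.
\end{lem}

\begin{proof}
Let $\varepsilon=2(d+1)k^2G/s=O(d^2kG)$. If $|M\cap\Omega|\le\varepsilon$, take $B=M\cap\Omega$. Otherwise consider the continuous function
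\[
D(w)=\int_\Omega|m(y+w)-m(y)|\,dy\qquad(w\in sP).
\]
If $w\notin M-M$, then $D(w)\ge|M\cap\Omega|>\varepsilon$.

If $w\in M-M$, write $w=\sum_{i=1}^k(a_i-b_i)$ with $a_i,b_i\in A$. The vectors $a_i-b_i-w/k$ lie in $2Q$ and sum to zero. By the Steinitz lemma, we may order them so that all partial sums $\sum_{i\le l}(a_i-b_i)$ lie in $sP+2dQ\subset2sP$. The resulting path from $y\in\Omega$ to $y+w$ stays in $(k-s)P$. If $m$ changes along a step from $x$ to $x+a-b$, then $x\in E_a$ or $x+a-b\in E_b$. So \eqref{eq:E} gives $D(w)\le\varepsilon$.

Thus $D$ takes no value strictly between $\varepsilon$ and $|M\cap\Omega|$. Since $D(0)=0$ and $sP$ is connected, $D\le\varepsilon$ on all of $sP$.

Let $B$ be the set of $y\in\Omega$ such that $m$ differs from $m(y)$ on at least a quarter of $y+sP$. Then $|B|\le4\varepsilon$. If $y-y'\in\tau Q$, then $(y+sP)\cap(y'+sP)$ contains a translate of $(s-\tau)P$, whose volume is at least $\frac12|sP|$. If also $y,y'\in\Omega\setminus B$, then $m$ equals both $m(y)$ and $m(y')$ at some point of this intersection.
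\end{proof}

To reach the points near the boundary of $kP$, we move them into $\Omega$ along cosets.

\begin{lem}\label{lem:mu}
For every $o\in A$, we have $\mu_o=O\bigl((d^2+d\log k)kG\bigr)$.
\end{lem}

\begin{proof}
For $a\in A$ and $0<\lambda\le1$, define a random map $\Phi_{a,\lambda}$ of $kP$, using the fan at $a$, as follows. For $i=1,\dots,d$, replace the integer part $\alpha_i$ of the coordinate $x_i$ by $\lfloor\lambda(\alpha_i+U_i)\rfloor$, where the $U_i$ are independent and uniform on $[0,1)$. Keep the fractional parts, and adjust $x_0$ so that the coordinates sum to $k$.

This map preserves the simplex and the coset of $x$, and hence the value of $1_{M_a}$. It sends Lebesgue measure to a measure of density at most $\lambda^{-d}$. The new $i$-th coordinate is within $1$ of $\lambda x_i$, so
\[
\Phi_{a,\lambda}(x)\in ka+\lambda(x-ka)+dQ .
\]

Write $0=\sum_{i=0}^dt_ia_i$ as a convex combination of points of $A$. Put $\lambda=1-4s/k$, and define $\lambda_0,\dots,\lambda_d$ by $\prod_{l\ge i}\lambda_l=1-(1-\lambda)\sum_{l\ge i}t_l$. The homotheties with centres $ka_i$ and ratios $\lambda_i$, applied in order, compose to $x\mapsto\lambda x$. Let $\Phi$ be the corresponding composition of independent maps $\Phi_{a_i,\lambda_i}$. Since $k\ge Cd^4$,
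\[
\Phi(x)\in\lambda x+d(d+1)Q\subset\Omega .
\]
At every stage, the image of Lebesgue measure has density at most $\lambda^{-d}\le2$.

Let $f(x)$ be the probability that $m(\Phi(x))\ne m(x)$ or $\Phi(x)\in B$. By \eqref{eq:poincare} and Lemma~\ref{lem:invariant},
\[
\int_{kP}f\le4\sum_{i=0}^d|M\triangle M_{a_i}|+2|B|=O\bigl((d^2+d\log k)kG\bigr).
\]
If $x-x'\in dQ$, then $\Phi(x)-\Phi(x')\in d(2d+3)Q\subset\tau Q$. If in addition $m(x)\ne m(x')$, Lemma~\ref{lem:invariant} shows that $f(x)+f(x')\ge1$.

Now fix a simplex $\Delta$ of the fan at $o$. The simplex $k\Delta$ contains $\binom kd$ cells
\[
\Pi=\{x:\ \alpha_i\le x_i<\alpha_i+1\text{ for }1\le i\le d\},\qquad\alpha_i\in\Z .
\]
Each cell meets every coset once and satisfies $\Pi-\Pi\subset dQ$. By the previous paragraph, $\min\{|\Pi\cap M|,|\Pi\setminus M|\}\le\int_\Pi f$. If $S\subset T$ is the set of cosets that make up $M_o\cap k\Delta$, it follows that
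\[
\min\{|S|,|T|-|S|\}\le\int_\Pi f+|\Pi\cap(M\triangle M_o)| .
\]
A coset has at most $\binom{k+d-1}d\le2\binom kd$ points in $k\Delta$. Summing over all cells and simplices therefore gives $\mu_o\le2\int_{kP}f+3|M\triangle M_o|$, and \eqref{eq:poincare} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By \eqref{eq:drift} and Lemma~\ref{lem:mu}, every $o\in A$ satisfies
\[
\Sigma\ge G_o-O\Bigl(\frac{d^4+d^3\log k}k\Bigr)G\ge G_o-\frac G2,
\]
provided that $C$ is large enough. Taking the supremum over $o$ gives $\Sigma\ge G/2$. By Lemma~\ref{lem:mu} again, $\Sigma\ge c_0(d,k)\mu_o$ for all $o\in A$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\section{Additional remarks and questions}\label{sec:remarks}

For a given $k$, the counterexamples of \cite{FMMZ1,FMMZ2} require a dimension of order $k\log k$. They are unions of $k$ convex sets in complementary subspaces. Using slightly fewer than $k$ sets removes the logarithm.

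\begin{prop}\label{prop:lower}
If $k\ge2$ and $d\ge12k$, then \eqref{eq:BMW} fails for some compact star-shaped set $A\subset\R^d$.
\end{prop}

\begin{proof}
Let $j=\lceil k/14\rceil$ and $n=k+1-j\le k$. It suffices to work in $(\R^{12})^n$, since we may then take the product with a cube. Let $A$ be the union of the $n$ cubes $[0,1]^{12}$ lying in the $n$ factors. Then
\[
A[l]=\Bigl\{(x_1,\dots,x_n)\in([0,\infty)^{12})^n:\ \sum_i\lceil\|x_i\|_\infty\rceil\le l\Bigr\}.
\]
Put $w_i=i^{12}-(i-1)^{12}$, so that $w_{i+1}\le(2^{12}-1)w_i$ for $i\ge1$. For a vector $\alpha$ of $n$ positive integers, let $w_\alpha=\prod_iw_{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$. Then $|A[l]|=\sum_{|\alpha|\le l}w_\alpha$, and
\[
j\sum_{|\alpha|=k+1}w_\alpha=\sum_{|\alpha|=k+1}\sum_i(\alpha_i-1)w_\alpha=\sum_{|\alpha|=k}\sum_i\alpha_iw_{\alpha+e_i}\le k(2^{12}-1)|A[k]| .
\]
Hence $|A[k+1]|\le2^{12}(k/j)|A[k]|$, and $|A[k]|>0$.

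It remains to show that $2^{12}k/j<(1+1/k)^{12n}$. Since $\log(1+1/k)>2/(2k+1)$, this follows from
\[
\frac{2j-1}{2k+1}+\frac1{12}\log\frac kj<1-\log2=0.3068\ldots
\]
For $k=2$ the left side is below $0.26$. For $3\le k\le7$ it is at most $\frac17+\frac1{12}\log7<0.306$. For $k\ge8$ we have $x=k/j\in[7.5,14]$, and the left side is at most $\frac1x+\frac1{12}\log x<0.302$.
\end{proof}

\begin{rem}
Let $k_0(d)$ be the least integer such that \eqref{eq:BMW} holds for all compact $A\subset\R^d$ and all $k\ge k_0(d)$. Our results give $k_0(2)=1$, and $d/12<k_0(d)\le Cd^4$ for $d\ge24$. We have not determined the order of growth of $k_0(d)$. Is it linear?
\end{rem}

\begin{rem}
Theorem~\ref{thm:plane} contains the monotonicity results of \cite{FLZ} for star-shaped and for connected planar sets. For star-shaped sets in dimensions $d\ge3$, the threshold $(d-1)(d-2)$ of \cite{FLZ} is still smaller than ours. For general compact sets, Conjecture~\ref{conj} remains open when $3\le d\le11$, but by Theorem~\ref{thm:high} only finitely many pairs $(d,k)$ in this range are undecided.
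\end{rem}

\end{document}
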